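\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,tikz-cd}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Gar}{Gar}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title[Coherent presentations without cancellation]{Coherent presentations of monoids with a Garside family, without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper constructs a coherent presentation of an arbitrary monoid with a Garside family. The theorem of Curien, \DJ uri\'c and Guiraud is thereby freed from all its additional hypotheses, including left cancellation. Two new families of relations among relations appear. Both are empty under either cancellation law, and neither can be omitted in general. We then give a necessary and sufficient condition for coherence in right-noetherian monoids, and determine the least size of a coherent presentation of every noetherian monoid without nontrivial invertible elements.
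\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coherent presentations}

Two words representing the same element of a presented monoid can usually be transformed into one another in many ways. A coherent presentation lists, besides generators and relations, enough $3$-cells to identify all these ways. Finite coherent presentations are the subject of Squier's theory of finite derivation type~\cite{SOK}. Gaussent, Guiraud and Malbos~\cite{GGM} showed that coherent presentations describe the actions of a monoid on categories. They also extended a theorem of Deligne~\cite{Del} on such actions to all Artin-Tits monoids and to Garside monoids.

\subsection{Garside families}

Let $S$ be a subfamily of a monoid $M$, containing $1$. Garside's presentation $\Gar_2(S)$ has generators $S\setminus\{1\}$ and a relation $\alpha_{u,v}:u|v\Rightarrow uv$ whenever $uv\in S$. Adding $3$-cells $A_{u,v,w}$ which express associativity gives $\Gar_3(S)$. Curien, \DJ uri\'c and Guiraud~\cite[Theorem~5.1.4]{CDG} unified the results of~\cite{GGM} by proving that $\Gar_3(S)$ is a coherent presentation of $M$ if $S$ is a Garside family and, in addition,
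\begin{itemize}
\item $M$ is left-cancellative;
\item $M$ has no nontrivial invertible element;
\item $M$ admits right-mcms;
\item $S$ is right-noetherian.
\end{itemize}
They complete $\Gar_2(S)$ to a convergent presentation and then remove redundant cells.

Left cancellation is a standing assumption in the theory of Garside families~\cite{DDGKM}. Quadratic normalisations~\cite{DG} provide normal forms and convergent presentations without it, but with relations other than those of $\Gar_2(S)$. One may therefore ask what becomes of the theorem without cancellation, exactly which families $S$ satisfy its conclusion, and how far the resulting presentation can be reduced.

\subsection{Topological methods}

Deligne's proof examines the first factors of the decompositions of a positive braid. Digne and Michel~\cite{DM} adapted it to locally Garside categories. For Artin-Tits monoids, Tao and Travkin~\cite{TT} proved that several posets of decompositions are even contractible. In homology, Laudal and Sletsj\o e~\cite{LS} computed Betti numbers of monoid algebras from intervals for divisibility, and Dehornoy and Lafont~\cite{DL} built small resolutions from lcms of atoms. Section~\ref{sec:criterion} draws on these ideas and on Adian's left graph of a presentation~\cite{Adi}. We do not consider cells of dimension greater than three.

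\subsection{Contributions}

Section~\ref{sec:garside} defines Garside families in arbitrary monoids. The greatest left divisor of $g$ in $S$ is replaced with a \emph{head} of $g$, that is, a factorisation $g=H(g)T(g)$ to which every factorisation with first factor in $S$ can be moved. No uniqueness is required. Here is an abridged form of our main result, Theorem~\ref{thm:main}.

\begin{thm*}
Let $S$ be a Garside family in an arbitrary monoid $M$. A coherent presentation of $M$ is obtained by adjoining to $\Gar_3(S)$
\begin{itemize}
\item a $3$-cell $B_{u,v,v',w}$ for all $u,v,v',w\in S$ with $v\neq v'$, $uv=uv'\in S$ and $vw=v'w\in S$;
\item for every $g\in M$, one $3$-cell $C_{g,e}$ for each member $e$ of a set of endomorphisms of the head of $g$ which normally generates the enveloping group of its endomorphism monoid.
\end{itemize}
If $M$ is left-cancellative or right-cancellative, then $\Gar_3(S)$ itself is coherent.
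\end{thm*}

Consequently, a finite Garside family containing no nontrivial group yields a finite coherent presentation. The condition on groups cannot be dropped: Example~\ref{exa:C} has a Garside family of eight elements and no finite coherent presentation at all.

The other two questions are answered in Section~\ref{sec:criterion}, where neither cancellation nor a Garside family is assumed.
\begin{enumerate}
\item Theorem~\ref{thm:criterion} characterises all coherent presentations of a right-noetherian monoid by the simple connectivity of certain complexes, and shows that the characterisation always fails without right noetherianity. For instance, let $M$ be left-cancellative and right-noetherian without nontrivial invertible elements, and let $S$ be closed under right divisor. Then $\Gar_3(S)$ is a coherent presentation of $M$ if, and only if, the left divisors in $S\setminus\{1\}$ of each $g\ne1$ form a simply connected poset.
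\item Theorem~\ref{thm:minimal} gives every noetherian monoid without nontrivial invertible elements a coherent presentation which minimises the numbers of $1$-cells, $2$-cells and $3$-cells simultaneously, and it determines these numbers.
\end{enumerate}
Section~\ref{sec:applications} contains applications. For the dual braid monoid on $n$ strands, the three minima are $\binom n2$, $2\binom{n+1}4$ and $5\binom{n+2}6$. For general cancellative monoids with a finite Garside family, the third minimum is not computable.

\section{Polygraphs over a monoid}

This section fixes the terminology. We refer to~\cite{GGM} for more on polygraphs. All our polygraphs have a single $0$-cell.

\subsection{Degrees and coherence}

A \textbf{$(3,1)$-polygraph} $X$ consists of a set $X_1$ of letters, a set $X_2$ of generating $2$-cells $\alpha:\partial^-\alpha\Rightarrow\partial^+\alpha$ between words, and a set $X_3$ of generating $3$-cells $A:\partial^-A\Rrightarrow\partial^+A$ between parallel $2$-cells of the free $(2,1)$-category $X_2^\top$. We write $|$ for concatenation, and $\psi\circ\varphi$ for $\varphi$ followed by $\psi$.

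As a groupoid on the set of words, $X_2^\top$ is generated by the \textbf{steps} $w|\alpha|w'$, subject to the \textbf{exchange relations}, by which steps acting on disjoint factors commute. Let $\Pi_X$ be its quotient by the relations $w|\partial^-A|w'=w|\partial^+A|w'$, for $A\in X_3$.

We say that $X$ is a polygraph \textbf{over} a monoid $M$ if it comes with a homomorphism $w\mapsto\ov w$ from words to $M$ such that $\ov{\partial^-\alpha}=\ov{\partial^+\alpha}$ for all $\alpha\in X_2$. Every cell $c$ then has a \textbf{degree} $\ov c\in M$. Let $\Pi_X(g)$ be the full subgroupoid of $\Pi_X$ on the words of degree $g$. A groupoid is \textbf{trivial} if it is nonempty and has exactly one morphism from any object to any object. Thus $X$ presents $M$ when every $\Pi_X(g)$ is nonempty and connected, and $X$ is a \textbf{coherent presentation} of $M$ when every $\Pi_X(g)$ is trivial.

For a CW complex $K$, we write $\pi K$ for its fundamental groupoid on the set of vertices. We call $K$ \textbf{simply connected} if $\pi K$ is trivial; in particular, $K$ is then nonempty. Topological terms applied to a category refer to its nerve.

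\subsection{Divisibility}

A monoid is \textbf{Dedekind-finite} if $fg=1$ implies $gf=1$. A product in such a monoid is invertible only if all its factors are. Left-cancellative monoids are Dedekind-finite. A monoid is \textbf{conical} if $fg=1$ implies $f=g=1$, that is, if it is Dedekind-finite and has no nontrivial invertible element.

A monoid is \textbf{right-noetherian} if it has no infinite sequence $g_0,g_1,\dots$ with $g_i=f_ig_{i+1}$ and every $f_i$ non-invertible. It is \textbf{left-noetherian} if its opposite is right-noetherian, and \textbf{noetherian} if it is both. For left-cancellative monoids, these are the notions of~\cite[Section~II.2]{DDGKM}. A right-noetherian monoid is Dedekind-finite, since $fg=1\neq gf$ would give the forbidden sequence $1,g,1,g,\dots$.

\subsection{Garside's presentation}

Let $S\subseteq M$ contain $1$. The letters of $\Gar_2(S)$ are the elements of $S\setminus\{1\}$, and the element $1$ is read as the empty word. There is a generating $2$-cell $\alpha_{u,v}:u|v\Rightarrow uv$ for all $u,v\in S\setminus\{1\}$ with $uv\in S$. The polygraph $\Gar_3(S)$ has, in addition, the $3$-cells
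\[
\begin{tikzcd}[row sep=small]
& uv|w \arrow[Rightarrow,rd,"\alpha_{uv,w}"] \arrow[dd,phantom,"A_{u,v,w}"] & \\
u|v|w \arrow[Rightarrow,ru,"\alpha_{u,v}|w"] \arrow[Rightarrow,rd,"u|\alpha_{v,w}"'] & & uvw \\
& u|vw \arrow[Rightarrow,ru,"\alpha_{u,vw}"'] &
\end{tikzcd}
\]
for $u,v,w\in S\setminus\{1\}$ with $uv,vw,uvw\in S$. We let $\alpha_{1,u}$ and $\alpha_{u,1}$ be identities. The diagram then commutes trivially if one of $u,v,w$ is $1$.

For $u,v,w,uv,vw\in S$, we use the abbreviation
\[
\beta_{u,v,w}=(\alpha_{u,v}|w)\circ(u|\alpha_{v,w})^{-1}:\ u|vw\Rightarrow uv|w .
\]

\section{Garside families in arbitrary monoids}\label{sec:garside}

Subsection~\ref{subsec:heads} gives the definition, and Subsection~\ref{subsec:transfers} shows that a Garside family yields a presentation.

\subsection{Heads}\label{subsec:heads}

Let $S\subseteq M$ contain $1$ and be \textbf{closed under right divisor}, meaning that $fh\in S$ implies $h\in S$. For $g\in M$, let $F(g)$ be the following category. Its objects are the pairs $(s,h)\in S\times M$ with $sh=g$. A morphism $(s,h)\to(s',h')$ is an element $r$ such that
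\[
sr=s'\qquad\text{and}\qquad h=rh'.
\]
Morphisms are composed by multiplication. Every morphism lies in $S$, because it right-divides an element of $S$.

\begin{defn}\label{def:garside}
A \textbf{head} of $g$ is an object of $F(g)$ which receives at least one morphism from every object. A \textbf{Garside family} in $M$ is a generating family $S$, containing $1$ and closed under right divisor, such that every element of $M$ has a head.
\end{defn}

\begin{example}\label{exa:classical}
Let $M$ be left-cancellative without nontrivial invertible elements, and let $S\ni1$ be a Garside family in the usual sense. Then $S$ generates $M$ and is closed under right divisor, and every left divisor of $g$ in $S$ left-divides the first letter of the normal form of $g$ \cite[Proposition~4.2.3 and Lemma~4.2.5]{CDG}. By left cancellation, the first equation defining a morphism implies the second. Hence $S$ satisfies Definition~\ref{def:garside}. If the group $M^\times$ of invertible elements is nontrivial, the same holds for $SM^\times\cup M^\times$, by~\cite[Proposition~IV.1.24]{DDGKM}.
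\end{example}

\begin{rem}
Without cancellation, the second equation has to be imposed. Consider $S=\{1,a\}$ in $\langle a\mid a^3=a^2\rangle$. Every element has a greatest left divisor in $S$, but $\Gar_2(S)$ presents a free monoid.
\end{rem}

Given a Garside family $S$, we fix a head $(H(g),T(g))$ of each $g$. For $g\in S$ we take $(g,1)$, which is a terminal object of $F(g)$. We write $S^n$ for the set of products of $n$ elements of $S$, so that $\{1\}=S^0\subseteq S^1\subseteq\cdots$.

\begin{lem}\label{lem:powers}
For $n\geq1$, we have $T(S^n)\subseteq S^{n-1}$, and $S^n$ is closed under right divisor.
\end{lem}

\begin{proof}
Both claims hold for $n=1$. Let $n\ge2$ and $g=sh$, with $s\in S$ and $h\in S^{n-1}$. Since $T(g)$ right-divides $h$, it lies in $S^{n-1}$ by induction. Every object $(s',h')$ of $F(g)$ then satisfies $h'\in S\,T(g)\subseteq S^n$. So $S^n$ is stable under removing a left factor belonging to $S$. This suffices because $S$ generates $M$.
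\end{proof}

We can thus define a word $\wh g$ of degree $g$ by $\wh g=H(g)|\wh{T(g)}$, with $\wh1$ empty.

\subsection{Transfers}\label{subsec:transfers}

The next notion adapts the usual computation of the greedy normal form of a left multiple~\cite[Section~III.1]{DDGKM}. Let $s\in S$, $h\in M$ and $g=sh$. A \textbf{transfer} for $(s,h)$ is a pair $(r,a)$ of elements of $S$ such that
\begin{equation}\label{eq:transfer}
sr=H(g),\qquad h=r\,T(g),\qquad ra=H(h),\qquad T(g)=a\,T(h).
\end{equation}
In other words, $r$ is a morphism from $(s,h)$ to the chosen head of $g$, and $a$ is a morphism from $(r,T(g))$ to the chosen head of $h$. Transfers therefore exist. They are unique if the chosen heads are terminal objects.

\begin{prop}\label{prop:presentation}
If $S$ is a Garside family in $M$, then $\Gar_2(S)$ presents $M$.
\end{prop}

\begin{proof}
We show, by induction on $n$, that there is a $2$-cell $s|\wh h\Rightarrow\wh{sh}$ for all $s\in S$ and $h\in S^n$. For $n=0$ the two words coincide. Otherwise, let $g=sh$ and take a transfer $(r,a)$. The $2$-cell $\beta_{s,r,a}|\wh{T(h)}$ leads from $s|\wh h$ to $H(g)|a|\wh{T(h)}$. By induction, there is a $2$-cell from $a|\wh{T(h)}$ to $\wh{T(g)}$, which proves the claim. It follows that every word of degree $g$ is connected to $\wh g$.
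\end{proof}

\section{Coherent presentations from Garside families without cancellation}

In this section, $S$ is a Garside family in an arbitrary monoid $M$. We state the main theorem, establish two lemmas, and then prove the theorem.

\subsection{Main statement and outline of proof}

The endomorphisms of the chosen head of $g$ form the monoid
\[
E_g=\{e\in S\mid H(g)e=H(g)\text{ and }eT(g)=T(g)\}.
\]
Let $G_g$ be its enveloping group, that is, the universal group receiving a homomorphism from $E_g$. Choose a subset $R_g\subseteq E_g\setminus\{1\}$ whose image normally generates $G_g$. For $e\in R_g$, choose any $2$-cell $\theta_{g,e}:e|\wh{T(g)}\Rightarrow\wh{T(g)}$; one exists by Proposition~\ref{prop:presentation}.

\begin{thm}\label{thm:main}
Let $S$ be a Garside family in a monoid $M$.
\begin{enumerate}
\item The monoid $M$ admits the coherent presentation which extends $\Gar_3(S)$ with the $3$-cells
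\[
B_{u,v,v',w}:\ \beta_{u,v,w}\Rrightarrow\beta_{u,v',w}
\]
for all $u,v,v',w\in S$ with $v\ne v'$, $uv=uv'\in S$ and $vw=v'w\in S$, and the $3$-cells
\[
C_{g,e}:\ \alpha_{H(g),e}|\wh{T(g)}\Rrightarrow H(g)|\theta_{g,e}
\]
for all $g\in M$ and $e\in R_g$.
\item If every $F(g)$ has a terminal object, then $\Gar_3(S)$ is a coherent presentation of $M$. This is the case if $M$ is left-cancellative or right-cancellative.
\end{enumerate}
\end{thm}

By Example~\ref{exa:classical}, part (2) contains~\cite[Theorem~5.1.4]{CDG}.

No terminating rewriting system is used in the proof. Instead, a transfer provides a $2$-cell $s|\wh h\Rightarrow\wh{sh}$. The cells $B$ and $C$ make it independent of the transfer, and the cells $A$ make it compatible with the relations $\alpha$.

\subsection{Consequences of associativity}

Here $X$ is any polygraph obtained from $\Gar_3(S)$ by adjoining $3$-cells, and equalities hold in $\Pi_X$.

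\begin{lem}\label{lem:identities}
Assume that all products of at most three consecutive terms of $(s,r,d,y)$, respectively of $(s,t,r,a,b)$, lie in $S$. Then
\begin{align}
\beta_{sr,d,y}\circ\beta_{s,r,dy}&=\beta_{s,rd,y},\label{eq:triangle}\\
\beta_{st,r,ab}\circ(\alpha_{s,t}|rab)&=(str|\alpha_{a,b})\circ(\beta_{s,tr,a}|b)\circ(s|\beta_{t,ra,b}).\label{eq:prism}
\end{align}
\end{lem}

\begin{proof}
Write $\alpha_{u,v,w}:u|v|w\Rightarrow uvw$ for the common value of the two sides of $A_{u,v,w}$. The definition of $\beta$ gives the following equalities whenever their terms are defined:
\begin{align*}
\beta_{u,vw,x}\circ(u|\alpha_{v,w,x})&=\alpha_{u,v,w}|x,\\
\beta_{u,v,wx}\circ(u|\alpha_{v,w,x})&=\alpha_{u,v}|\alpha_{w,x},\\
\beta_{uv,w,x}\circ(\alpha_{u,v}|\alpha_{w,x})&=\alpha_{u,v,w}|x.
\end{align*}
Hence both sides of~\eqref{eq:triangle}, precomposed with $s|\alpha_{r,d,y}$, equal $\alpha_{s,r,d}|y$.

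Now precompose~\eqref{eq:prism} with $s|t|\alpha_{r,a,b}$. The left side becomes $\alpha_{s,t,r}|\alpha_{a,b}$ by the third equality. So does the right side, by two applications of the first. Since $2$-cells are invertible, the lemma follows.
\end{proof}

The next lemma is a version of the normalisation strategies of Guiraud and Malbos~\cite{GM}.

\begin{lem}\label{lem:strategy}
Let $n\geq1$. Assume given $2$-cells $\sigma_{s,h}:s|\wh h\Rightarrow\wh{sh}$, for $s\in S$ and $sh\in S^n$, such that
\begin{equation}\label{eq:cocycle}
\sigma_{st,h}\circ(\alpha_{s,t}|\wh h)=\sigma_{s,th}\circ(s|\sigma_{t,h})
\end{equation}
whenever $s,t,st\in S$ and $sth\in S^n$. Then $\Pi_X(g)$ is trivial for all $g\in S^n$.
\end{lem}

\begin{proof}
Taking $s=t=1$ shows that $\sigma_{1,h}$ is an identity. For words $w$ with degree in $S^n$, define $\nu_w:w\Rightarrow\wh{\ov w}$ as the identity if $w$ is empty, and by $\nu_{s|w}=\sigma_{s,\ov w}\circ(s|\nu_w)$. The recursion is legitimate by Lemma~\ref{lem:powers}, and the formula also holds for $s=1$. Exchange and~\eqref{eq:cocycle} give
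\[
\nu_{st|w}\circ(\alpha_{s,t}|w)=\sigma_{st,\ov w}\circ(\alpha_{s,t}|\wh{\ov w})\circ(s|t|\nu_w)=\nu_{s|t|w}.
\]
By the recursion, this equality persists when letters are added on the left. Thus $\nu_{w'}\circ\varphi=\nu_w$ holds for every step $\varphi:w\Rightarrow w'$, and hence for every $2$-cell. The only $2$-cell from $w$ to $w'$ is therefore $\nu_{w'}^{-1}\circ\nu_w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $X$ be the polygraph of part (1). We prove by induction on $n\geq1$ that $\Pi_X(g)$ is trivial for $g\in S^n$. For $n=1$, apply Lemma~\ref{lem:strategy} with $\sigma_{s,h}=\alpha_{s,h}$; then~\eqref{eq:cocycle} is the relation $A_{s,t,h}$.

Let $n\geq2$. Between two words with the same degree in $S^{n-1}$ there is a unique $2$-cell, which we always denote by $\kappa$. For $g=sh\in S^n$ with $s\in S$, and a transfer $(r,a)$ for $(s,h)$, put
\begin{equation}\label{eq:sigma}
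\sigma^{r,a}_{s,h}=(H(g)|\kappa)\circ(\beta_{s,r,a}|\wh{T(h)}):\ s|\wh h\Rightarrow H(g)|a|\wh{T(h)}\Rightarrow\wh g .
\end{equation}
Here $\kappa$ has degree $T(g)$, which lies in $S^{n-1}$ by Lemma~\ref{lem:powers}.

\medskip\noindent\emph{Step 1: morphisms out of the head.}
Let $d:(u,k)\to(u',k')$ be a morphism of $F(g)$ with $k\in S^{n-1}$. Then $k'\in S^{n-1}$ as well. Put
\[
\Phi(d)=(\alpha_{u,d}|\wh{k'})\circ(u|\kappa):\ u|\wh k\Rightarrow u|d|\wh{k'}\Rightarrow u'|\wh{k'} .
\]
If $d':(u',k')\to(u'',k'')$ is another morphism, then exchange and the uniqueness of $\kappa$ give
\[
\Phi(d')\circ\Phi(d)=(\alpha_{u,d,d'}|\wh{k''})\circ(u|\kappa)=\Phi(dd').
\]
In particular, $e\mapsto\Phi(e)^{-1}$ is a homomorphism from $E_g$ to the automorphism group of $\wh g$, so it factors through $G_g$. For $e\in R_g$ we have $\theta_{g,e}=\kappa$, and $C_{g,e}$ says that $\Phi(e)$ is the identity. Hence $\Phi(e)$ is the identity for all $e\in E_g$.

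Now let $d_1,d_2$ be morphisms from the chosen head to one and the same object. There is a morphism $d'$ from that object back to the head. Both composites $\Phi(d')\circ\Phi(d_i)$ are identities, so $\Phi(d_1)=\Phi(d_2)$.

\medskip\noindent\emph{Step 2: independence of the transfer.}
Let $(r_1,a_1)$ and $(r_2,a_2)$ be transfers for $(s,h)$. Both pairs $(H(g),a_i)$ are objects of $F(sH(h))$. Let $(x,y)$ be a head of $sH(h)$, and choose $d_i$ with
\[
H(g)d_i=x,\qquad a_i=d_iy .
\]
Since $T(g)=d_i\,yT(h)$, each $d_i$ is also a morphism $(H(g),T(g))\to(x,yT(h))$ of $F(g)$. By Step~1, these two morphisms have the same image under $\Phi$.

We have $sr_id_i=x$ and $r_id_iy=H(h)$. Closure under right divisor then shows that~\eqref{eq:triangle} applies to $(s,r_i,d_i,y)$. The unique $2$-cell $a_i|\wh{T(h)}\Rightarrow d_i|\wh{yT(h)}$ can be written as $(d_i|\kappa)\circ(\alpha_{d_i,y}^{-1}|\wh{T(h)})$. Using exchange, we obtain
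\begin{align*}
\Phi(d_i)\circ\sigma^{r_i,a_i}_{s,h}
&=(x|\kappa)\circ\bigl((\beta_{sr_i,d_i,y}\circ\beta_{s,r_i,d_iy})|\wh{T(h)}\bigr)\\
&=(x|\kappa)\circ\bigl(\beta_{s,r_id_i,y}|\wh{T(h)}\bigr).
\end{align*}
The last expression does not depend on $i$: either $r_1d_1=r_2d_2$, or $B_{s,r_1d_1,r_2d_2,y}$ is a $3$-cell of $X$. Hence~\eqref{eq:sigma} does not depend on the transfer. We denote it by $\sigma_{s,h}$.

\medskip\noindent\emph{Step 3: compatibility with the relations.}
Let $s,t,st\in S$ and $g=sth\in S^n$, and put $k=th$. Choose, in this order, morphisms
\begin{align*}
r&:(st,h)\to(H(g),T(g))&&\text{in }F(g),\\
a&:(tr,T(g))\to(H(k),T(k))&&\text{in }F(k),\\
b&:(ra,T(k))\to(H(h),T(h))&&\text{in }F(h).
\end{align*}
They satisfy
\[
\begin{aligned}
str&=H(g),&\qquad tra&=H(k),&\qquad rab&=H(h),\\
h&=rT(g),& T(g)&=aT(k),& T(k)&=bT(h).
\end{aligned}
\]
The first row shows in turn that $tr$, $ra$ and $ab$ lie in $S$, so each choice is possible. Comparing with~\eqref{eq:transfer}, we see that $(r,ab)$, $(tr,a)$ and $(ra,b)$ are transfers for $(st,h)$, $(s,k)$ and $(t,h)$, respectively. By Step~2 we may compute with these transfers. Using exchange, we find
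\begin{align*}
\sigma_{st,h}\circ(\alpha_{s,t}|\wh h)&=(H(g)|\kappa)\circ\Bigl(\bigl(\beta_{st,r,ab}\circ(\alpha_{s,t}|rab)\bigr)\big|\wh{T(h)}\Bigr),\\
\sigma_{s,k}\circ(s|\sigma_{t,h})&=(H(g)|\kappa)\circ\Bigl(\bigl((\beta_{s,tr,a}|b)\circ(s|\beta_{t,ra,b})\bigr)\big|\wh{T(h)}\Bigr).
\end{align*}
By uniqueness in degree $T(g)$, the second $\kappa$ is the first one precomposed with $\alpha_{a,b}|\wh{T(h)}$. The two lines are therefore equal by~\eqref{eq:prism}. This proves~\eqref{eq:cocycle}, and Lemma~\ref{lem:strategy} completes the proof of (1).

For (2), take $X=\Gar_3(S)$ and choose terminal objects as heads. Transfers are then unique. So Steps~1 and~2, the only ones using $B$ and $C$, are not needed. Finally, under either cancellation law, parallel morphisms of $F(g)$ are equal, so every head is terminal. \qed

\subsection{Finiteness}

For a finite family $S$, there are finitely many cells $A$ and $B$. The cells $C$ can often be dispensed with.

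\begin{cor}\label{cor:finite}
Let $S$ be a Garside family in $M$. The cells $A$ and $B$ extend $\Gar_2(S)$ to a coherent presentation of $M$ in each of the following cases:
\begin{enumerate}
\item $M$ is conical, and left-noetherian or right-noetherian;
\item $S$ is finite, and no subsemigroup of $M$ contained in $S$ is a nontrivial group.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), one of the two equations defining $E_g$ forces $e=1$. In case (2), the large powers of any $e\in E_g$ form a finite group contained in $S$. Thus $e^{m+1}=e^m$ for some $m$, and $e$ has trivial image in $G_g$. In both cases we can take every $R_g$ empty.
\end{proof}

\section{Characterisation and minimal size of coherent presentations}\label{sec:criterion}

We no longer assume that a Garside family is given. Subsection~\ref{subsec:complex} attaches $2$-complexes to a polygraph, Subsection~\ref{subsec:criterion} uses them to characterise coherence, and Subsection~\ref{subsec:minimal} deduces the least number of cells.

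\subsection{The complex of first letters}\label{subsec:complex}

Let $X$ be a polygraph over a Dedekind-finite monoid $M$, and let $g\in M$ be non-invertible. We define a $2$-complex $L_X(g)$. For $k=1,2,3$, its cells of dimension $k-1$ are the triples $(u,c,h)$ with
\[
u\in M^\times,\qquad c\in X_k,\qquad \ov c\notin M^\times,\qquad h\in M,\qquad u\,\ov c\,h=g .
\]
We put $u'(u,c,h)h'=(u'u,c,hh')$. When $M$ is conical, we omit $u$.

A word $w$ of non-invertible degree is uniquely of the form $w_1|x|w_2$, where $\ov{w_1}$ is invertible and $x$ is a letter of non-invertible degree. Put $\lambda(w)=(\ov{w_1},x,\ov{w_2})$. The edge $(u,\alpha,h)$ goes from $u\lambda(\partial^-\alpha)h$ to $u\lambda(\partial^+\alpha)h$.

Call a step $v|\alpha|v'$ of non-invertible degree \textbf{initial} if $\ov v$ is invertible and $\ov\alpha$ is not. Let $\lambda$ send it to the edge $(\ov v,\alpha,\ov{v'})$. A non-initial step acts inside $w_1$ or $w_2$, and $\lambda$ sends it to a constant path. Of two steps acting on disjoint factors, at most one is initial, and its edge does not depend on the order in which they are performed. So $\lambda$ extends to all $2$-cells of $X_2^\top$ of non-invertible degree, with values in edge paths modulo backtracking. Moreover, $\lambda(v|\varphi|v')$ equals $\ov v\,\lambda(\varphi)\,\ov{v'}$ if $\ov v$ is invertible and $\ov\varphi$ is not, and it is constant otherwise.

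Finally, the face $(u,A,h)$ is attached along the parallel paths $u\lambda(\partial^-A)h$ and $u\lambda(\partial^+A)h$. By the preceding formula, $\lambda$ induces a functor
\[
\lambda:\Pi_X(g)\to\pi L_X(g).
\]

\begin{lem}\label{lem:key}
Assume that $\Pi_X(h)$ is trivial whenever $h$ is invertible, and whenever $g=fh$ with $f$ non-invertible. Then $\lambda:\Pi_X(g)\to\pi L_X(g)$ is an equivalence.
\end{lem}

\begin{proof}
For each such $h$, choose a word $[h]$ of degree $h$. Let $w=w_1|x|w_2$ be a word of degree $g$, decomposed as above, with $\lambda(w)=(u,x,h)$. The unique $2$-cells $w_1\Rightarrow[u]$ and $w_2\Rightarrow[h]$ give a $2$-cell $\kappa_w:w\Rightarrow[u]|x|[h]$. For $\varphi:w\Rightarrow w'$, put $\varphi^*=\kappa_{w'}\circ\varphi\circ\kappa_w^{-1}$. Define $\mu$ on vertices and edges, and hence on edge paths, by
\[
\mu(u,x,h)=[u]|x|[h],\qquad \mu(u,\alpha,h)=\bigl([u]|\alpha|[h]\bigr)^* .
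\]

We claim that $\mu\lambda(\varphi)=\varphi^*$ for every $2$-cell $\varphi$ of $X_2^\top$ of degree $g$. It is enough to consider steps. If $\varphi$ is not initial, it acts inside $w_1$ or $w_2$, so $\varphi^*$ is an identity by hypothesis. If $\varphi=v|\alpha|v'$ is initial, then by exchange it is obtained from $[\ov v]|\alpha|[\ov{v'}]$ by composing on both sides with $2$-cells acting only on the two contexts. These consist of non-initial steps and their inverses. Hence $\varphi^*=\mu(\ov v,\alpha,\ov{v'})$, as claimed.

Applied to $[u]|\partial^\pm A|[h]$, the claim shows that $\mu$ respects the face $(u,A,h)$. So $\mu$ is a functor $\pi L_X(g)\to\Pi_X(g)$, and $\kappa$ is an isomorphism from the identity to $\mu\lambda$. Since each $\lambda(\kappa_w)$ is constant, $\lambda\mu$ is the identity.
\end{proof}

\subsection{A necessary and sufficient condition}\label{subsec:criterion}

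Consider the following condition on $X$:
\begin{itemize}
\item[(L)] $\Pi_X(u)$ is trivial for every invertible $u$, and $L_X(g)$ is simply connected for every non-invertible $g$.
\end{itemize}
Its first half is automatic if $M$ is conical and no generating cell of $X$ has degree $1$.

\begin{thm}\label{thm:criterion}
Let $M$ be a Dedekind-finite monoid.
\begin{enumerate}
\item Every coherent presentation of $M$ satisfies \textup{(L)}.
\item If $M$ is right-noetherian, every polygraph over $M$ satisfying \textup{(L)} is a coherent presentation of $M$.
\item If $M$ is not right-noetherian, some polygraph presenting $M$ satisfies \textup{(L)} and is not coherent.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:key}. For (2), suppose that $\Pi_X(g_0)$ is not trivial. By (L) and Lemma~\ref{lem:key}, we have $g_0=f_0g_1$ with $f_0$ non-invertible and $\Pi_X(g_1)$ not trivial. Repeating this contradicts right noetherianity.

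For (3), take a sequence $g_i=f_ig_{i+1}$ with all $f_i$ non-invertible. Then no $g_i$ is invertible. The polygraph $\Gar_3(M)$ is coherent by Theorem~\ref{thm:main}(2), so it satisfies (L). Form $X$ by adjoining, for each $i$, a $2$-cell $\gamma_i:g_i\Rightarrow g_i$ and a $3$-cell
\[
\Gamma_i:\ \gamma_i\circ\alpha_{f_i,g_{i+1}}\Rrightarrow\alpha_{f_i,g_{i+1}}\circ(f_i|\gamma_{i+1}).
\]
Nothing changes in invertible degrees. Each complex acquires loops $(u,\gamma_i,h)$ and faces $(u,\Gamma_i,h)$. Since $f_i|\gamma_{i+1}$ is not initial, each new face kills the corresponding loop. Thus $X$ presents $M$ and satisfies (L). However, the total number of occurrences of the $\gamma_i$ in a $2$-cell, counted with signs, is well defined on $\Pi_X$. Hence $\gamma_0$ is not an identity.
\end{proof}

Let us specialise to Garside's presentation. We write $F^+(g)$ for the full subcategory of $F(g)$ obtained by deleting $(1,g)$. If $M$ is conical and left-cancellative, it is the poset of left divisors of $g$ in $S\setminus\{1\}$.

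\begin{cor}\label{cor:criterion}
Let $M$ be conical and right-noetherian, and let $S\ni1$ be closed under right divisor. Then $\Gar_3(S)$ is a coherent presentation of $M$ if, and only if, $F^+(g)$ is simply connected for all $g\in M\setminus S$. If $S$ is a Garside family, it suffices to check this for $g\in S^2\setminus S$.
\end{cor}

\begin{proof}
Let $X=\Gar_3(S)$ and $g\neq 1$. The vertices of $L_X(g)$ are the objects of $F^+(g)$. The edge $(\alpha_{s,t},h)$ is the morphism $t:(s,th)\to(st,h)$. The face $(A_{s,t,r},h)$ is a triangle with sides $t$, $r$ and $tr$. So $L_X(g)$ is the $2$-skeleton of the nerve of $F^+(g)$. For $g\in S\setminus\{1\}$, this category has a terminal object. The first claim now follows from Theorem~\ref{thm:criterion}.

Let $S$ be a Garside family, and assume the condition on $S^2\setminus S$. Since $S^2$ is closed under right divisor, the proof of Theorem~\ref{thm:criterion}(2) shows that $\Pi_X(g)$ is trivial for $g\in S^2$. The cells $B$ have their degrees in $S^2$, so their two sides are already equal in $\Pi_X$. We conclude by Corollary~\ref{cor:finite}(1).
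\end{proof}

\subsection{Minimal coherent presentations}\label{subsec:minimal}

Let $M$ be conical and $g\neq1$. Let $I(g)$ be the category of all pairs $(f,h)$ with $fh=g$ and $f,h\neq1$, morphisms being defined as in $F(g)$. For left-cancellative $M$, it is the open interval between $1$ and $g$ for left divisibility. We define three cardinals.
\begin{itemize}
\item $m_1(g)$ is $1$ if $I(g)$ is empty, that is, if $g$ is an \textbf{atom}. Otherwise it is $0$.
\item $m_2(g)$ is the number of components of $I(g)$ minus one, or $0$ if $I(g)$ is empty.
\item $m_3(g)$ is the least number of elements which normally generate the free product of the fundamental groups of the components of $I(g)$.
\end{itemize}
All three vanish exactly when $I(g)$ is simply connected.

\begin{thm}\label{thm:minimal}
Let $M$ be a conical monoid.
\begin{enumerate}
\item Every coherent presentation of $M$ has at least $m_k(g)$ generating $k$-cells of degree $g$, for all $g\ne1$ and $k=1,2,3$.
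\item If $M$ is noetherian, it has a coherent presentation which attains all these bounds and has no generating cell of degree $1$.
\end{enumerate}
\end{thm}

For a polygraph $X$ over $M$, the cells $(c,h)$ with $h\neq1$ form a subcomplex $L'_X(g)$ of $L_X(g)$. The remaining cells correspond to the generating cells of degree $g$.

\begin{lem}\label{lem:interval}
If $L_X(f)$ is simply connected for every object $(f,h)$ of $I(g)$, then the groupoids $\pi L'_X(g)$ and $\pi I(g)$ are equivalent.
\end{lem}

\begin{proof}
For $(f,h)$ in $I(g)$, right multiplication by $h$ is a cellular map $L_X(f)\to L'_X(g)$. We construct functors in both directions.

Define $P$ on the vertices of $L'_X(g)$ by $P(x,h)=(\ov x,h)$. If $\lambda(\partial^-\alpha)=(x,k)$ and $\lambda(\partial^+\alpha)=(x',k')$, let $P$ send the edge $(\alpha,h)$ to the zigzag
\begin{equation}\label{eq:zigzag}
(\ov x,kh)\xrightarrow{\ k\ }(f,h)\xleftarrow{\ k'\ }(\ov{x'},k'h),
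\end{equation}
where $f=\ov\alpha$. More generally, let $(f,h)$ be any object of $I(g)$, and let $p$ be a path from $(x,k)$ to $(x',k')$ in $L_X(f)$. Then $P(ph)$ equals~\eqref{eq:zigzag} in $\pi I(g)$. For an edge $p=(\alpha,m)$, this follows by composing both legs with $m:(\ov\alpha,mh)\to(f,h)$; the general case follows by concatenation. In particular, $P(ph)$ is an identity when $p$ is closed. Each face $(A,h)$ comes from the face $(A,1)$ of $L_X(\ov A)$, so $P$ is a functor $\pi L'_X(g)\to\pi I(g)$.

Choose a vertex $b_f$ in each of the complexes $L_X(f)$, and put $Q(f,h)=b_fh$. For a morphism $r:(f,rh')\to(fr,h')$, put $Q(r)=ph'$, where $p$ is a path from $b_fr$ to $b_{fr}$ in $L_X(fr)$. By simple connectivity, $Q$ is a well-defined functor $\pi I(g)\to\pi L'_X(g)$.

If $b_f=(x,k)$, then $k$ is a morphism $PQ(f,h)\to(f,h)$. It is natural by~\eqref{eq:zigzag}. In the other direction, a path from $(x,1)$ to $b_{\ov x}$ in $L_X(\ov x)$, multiplied by $h$, gives a morphism $(x,h)\to QP(x,h)$. Its naturality square at an edge $(\alpha,h)$ is the image of a closed path in $L_X(\ov\alpha)$, and hence commutes.
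\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
(1) Let $X$ be coherent. All the complexes $L_X(f)$ are simply connected by Theorem~\ref{thm:criterion}(1), so Lemma~\ref{lem:interval} applies. The simply connected complex $L_X(g)$ arises from $L'_X(g)$ by attaching one cell of dimension $k-1$ for each generating $k$-cell of degree $g$. Making it nonempty requires $m_1(g)$ vertices, and making it connected requires $m_2(g)$ edges. Once all vertices and edges are attached, the fundamental group is $G*G'$, where $G$ is the free product defining $m_3(g)$ and $G'$ is free. The new faces normally generate $G*G'$, hence also its quotient $G$. So there are at least $m_3(g)$ of them.

(2) There is no infinite sequence $g_i=a_ig_{i+1}b_i$ with all $(a_i,b_i)\ne(1,1)$. Indeed, the elements $h_i=g_ib_{i-1}\cdots b_0$ would satisfy $h_i=a_ih_{i+1}$, so almost all $a_i$ would be $1$, and symmetrically almost all $b_i$. We can therefore well-order $M$ so that each element comes after its proper factors.

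We choose the cells of degree $g\neq1$ by recursion along this order, so as to make $\Pi_X(g)$ trivial. Cells chosen later do not affect $\Pi_X(g)$. At stage $g$, Lemma~\ref{lem:key} applies to $g$, whichever cells of degree $g$ are added. Each such cell contributes exactly one cell to $L_X(g)$, because $gh=g$ forces $h=1$. Three operations are thus available.
\begin{enumerate}
\item[(a)] We can add a vertex, by adding a letter of degree $g$.
\item[(b)] We can join vertices $(x,h)$ and $(x',h')$ by an edge, by adding a $2$-cell $x|[h]\Rightarrow x'|[h']$.
\item[(c)] We can kill the class of a closed edge path by a face. Indeed, $\lambda$ is full and surjective on objects, so this class is $\lambda(\varphi)$ for some $\varphi:w\Rightarrow w$. We add a $3$-cell from $\varphi$ to the identity.
\end{enumerate}
By Lemma~\ref{lem:key}, $L_X(f)$ is simply connected for each $f\ne1$ preceding $g$. At the start of the stage, $L_X(g)=L'_X(g)$ therefore has the components and fundamental groups of $I(g)$, by Lemma~\ref{lem:interval}. If it is empty, add one vertex. Otherwise, join one component to each of the others by an edge, and kill the resulting free product with $m_3(g)$ faces. Now $L_X(g)$ is simply connected, so $\Pi_X(g)$ is trivial.
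\end{proof}

It follows that, among families closed under right divisor, there is a smallest one for which Garside's presentation is coherent.

\begin{cor}\label{cor:smallest}
Let $M$ be conical and noetherian, and let $S\ni1$ be closed under right divisor. Then $\Gar_3(S)$ is a coherent presentation of $M$ if, and only if, $S$ contains every $g\neq1$ for which $I(g)$ is not simply connected.
\end{cor}

\begin{proof}
The generating cells of $X=\Gar_3(S)$ have their degrees in $S$, so the condition is necessary by Theorem~\ref{thm:minimal}(1). Conversely, we show that $L_X(g)$ is simply connected by induction on left divisibility. For $g\in S\setminus\{1\}$, this was seen in the proof of Corollary~\ref{cor:criterion}. For $g\notin S$, we have $L_X(g)=L'_X(g)$, and Lemma~\ref{lem:interval} applies. We conclude by Theorem~\ref{thm:criterion}(2).
\end{proof}

\section{Applications of Theorems~\ref{thm:main} and~\ref{thm:minimal}}\label{sec:applications}

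The first two subsections concern monoids without cancellation. The other three concern the size of coherent presentations.

\subsection{Semidirect products}

Let $M_0$ be a left-cancellative monoid with a Garside family $S_0$, acting by endomorphisms on an arbitrary monoid $E$. In $M=E\rtimes M_0$, the family $S=E\times S_0$ generates and is closed under right divisor. The pair $\bigl((x,H(g)),(1,T(g))\bigr)$ is terminal in $F((x,g))$. Indeed, the only morphism to it from $\bigl((y,s),(z,h)\bigr)$ is $(z,r)$, where $sr=H(g)$. By Theorem~\ref{thm:main}(2), $\Gar_3(S)$ is a coherent presentation of $M$.

For example, let positive braids on $n$ strands act on the monoid of partitions of $\{1,\dots,n\}$ under join. The semidirect product is the positive part of the tied braid monoid of~\cite{AJ}, and $\Gar_3(S)$ is finite when $S_0$ consists of the simple braids. For $n\geq2$, this monoid has nontrivial idempotents, so it is neither cancellative nor noetherian on either side.

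\subsection{Necessity of the new cells}

The following examples show that neither of the families $B$ and $C$ can be removed from Theorem~\ref{thm:main}(1).

\begin{example}
Let $M=\langle a,b,c,d\mid ab=ac,\ bd=cd\rangle$ and $S=\{1,a,b,c,d,ab,bd\}$. Two words represent the same element exactly when they differ by exchanging $b$ and $c$ at positions which immediately follow an $a$ or immediately precede a $d$. Hence $S$ is closed under right divisor, $(ab,h)$ is a head of $abh$, and $(bd,h)$ is a head of $bdh$. For every other $g\neq1$, the category $F^+(g)$ has a single object, which is a head. So $S$ is a Garside family.

The relations preserve length, so $M$ is conical and noetherian, and there is no cell $C$. The category $F^+(abd)$ consists of two parallel morphisms $b,c:(a,bd)\to(ab,d)$, and its nerve is a circle. By Corollary~\ref{cor:criterion}, $\Gar_3(S)$ is not coherent. It becomes coherent when $B_{a,b,c,d}$ is adjoined.
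\end{example}

\begin{example}\label{exa:C}
This example is in the spirit of Squier's monoids~\cite{SOK}. Let
\[
M=\langle p,q,t,e\mid e^3=e,\ te=et,\ pe=p,\ eq=q\rangle ,
\]
and put $E=\{1,e,e^2\}$ and $S=E\cup tE\cup\{p,q\}$. The letters $p$ and $q$ cut a word into possibly empty blocks, each of which reduces to some $t^n\varepsilon$ with $\varepsilon\in E$. Two words represent the same element exactly when they have the same sequence of letters $p,q$ and the same reduced blocks, where $\varepsilon$ is disregarded in any block which follows a $p$ or precedes a $q$. It follows that $M$ is conical and that $S$ is closed under right divisor.

Let us find the heads. Write $g=t^n\varepsilon k$, where $t^n\varepsilon$ is the first block and $k$ is the rest.
\begin{itemize}
\item Let $k=qh$ and $n=0$. The objects of $F(g)$ are $(q,h)$ and the $(\varepsilon_1,g)$ with $\varepsilon_1\in E$. The latter map to $(q,h)$ by $q$.
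\item Let $k=qh$ and $n\geq1$. The objects are the $(t^i\varepsilon_1,t^{n-i}k)$ with $i\in\{0,1\}$ and $\varepsilon_1\in E$. Choose $\varepsilon_2\in E$ with $\varepsilon_1\varepsilon_2=e$. Then $t^{1-i}\varepsilon_2$ is a morphism to $(te,t^{n-1}k)$.
\item Let $k=ph$ and $t^n\varepsilon=1$, with $h$ chosen so that its first block is a power of $t$. The objects are $(1,g)$ and the $(p,\varepsilon_1h)$. They map to $(p,h)$ by $p$ and by $\varepsilon_1$.
\item In the remaining cases, put $j=\min(n,1)$. The objects are the $(t^i\varepsilon_1,t^{n-i}\varepsilon_2k)$ with $0\le i\leq j$ and $\varepsilon_1\varepsilon_2=\varepsilon$. Then $t^{j-i}\varepsilon_2$ is a morphism to $(t^j\varepsilon,t^{n-j}k)$.
\end{itemize}
So $S$ is a Garside family with eight elements.

The objects of $I(pt^nq)$ are the $(pt^i,t^{n-i}q)$ with $0\le i\le n$. The morphisms from the $i$th to the $j$th, for $i\le j$, are the elements of $t^{j-i}E$. The parity of the number of letters $e$ defines a functor to $\mathbb Z/2$ which is nontrivial on the endomorphism $e$. Hence $m_3(pt^nq)\geq1$ for every $n$. By Theorem~\ref{thm:minimal}(1), every coherent presentation of $M$ has infinitely many generating $3$-cells.
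\end{example}

\subsection{Monoids with conditional right-lcms}

The next result extends the cell count of Artin's coherent presentation~\cite[Theorem~4.1.1]{GGM} beyond Artin-Tits monoids.

\begin{prop}
Let $M$ be a left-cancellative, conical and noetherian monoid in which any two elements with a common right multiple have a right-lcm. Then $M$ has a coherent presentation with one generating $k$-cell, for $k=1,2,3$, for each set of $k$ atoms having a common right multiple.
\end{prop}

\begin{proof}
Run the recursion of Theorem~\ref{thm:minimal}(2) with the following choices at stage $g$. Add a vertex if $g$ is an atom. For each pair of atoms with right-lcm $g$, join the corresponding vertices by an edge. For each triple of atoms with right-lcm $g$, kill the corresponding triangle.

By left cancellation, the $1$-skeleton of $L_X(g)$ is the complete graph on the atoms which left-divide $g$. It is nonempty because $M$ is left-noetherian. Each of its triangles is the image of a triangle of $L_X(f)$, where $f$ is the right-lcm of the three atoms, and that triangle was killed at stage $f$. So $L_X(g)$ is simply connected, as the recursion requires.
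\end{proof}

With $n$ atoms, we get at most $\binom nk$ generating $k$-cells. These bounds are optimal. In $\mathbb N^n$, for a product $g$ of $k=1,2,3$ distinct atoms, $I(g)$ is respectively empty, two points and a hexagon, so $m_k(g)=1$.

\subsection{Dual braid monoids}

The dual braid monoid on $n$ strands is a Garside monoid with length-preserving relations. The divisors of its Garside element form a Garside family $S$, isomorphic as a poset to the lattice of noncrossing partitions of $n$ points~\cite{Bes}. This lattice is shellable~\cite{Bjo}. Hence, for $g\in S$ of rank $k\geq2$, the interval $I(g)$ is homotopy equivalent to a wedge of $(k-2)$-spheres. Their number is the absolute value of the M\"obius function. By~\cite{Kre}, it is a product of Catalan numbers, to which blocks of sizes $1,2,3,4$ contribute $1,1,2,5$.

\begin{prop}
The least numbers of generating $1$-cells, $2$-cells and $3$-cells in a coherent presentation of the dual braid monoid on $n$ strands are
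\[
\binom n2,\qquad 2\binom{n+1}4,\qquad 5\binom{n+2}6,
\]
and a single coherent presentation attains all three.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:smallest}, the numbers $m_k(g)$ vanish for $g\notin S$. By the above, only partitions of rank $k$ contribute to $\sum_g m_k(g)$, and for $k=2,3$ each contributes its number of spheres. There are $\binom n2$ atoms. In rank two, the non-singleton blocks have sizes $(3)$ or $(2,2)$, giving $2\binom n3+2\binom n4$. In rank three, they have sizes $(4)$, $(3,2)$ or $(2,2,2)$, giving $5\binom n4+10\binom n5+5\binom n6$. Now apply Pascal's rule and Theorem~\ref{thm:minimal}.
\end{proof}

The homological counterpart of this statement is due to Albenque and Nadeau~\cite{AN}; see also~\cite{JN}.

\subsection{Undecidability}

We finish by showing that Corollary~\ref{cor:smallest} and Theorem~\ref{thm:minimal} cannot be turned into algorithms, even under the hypotheses of~\cite{CDG}.

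\begin{prop}
Consider cancellative, conical and noetherian monoids $M$, given by the presentation $\Gar_2(S)$ of a finite Garside family $S$. No algorithm computes the least number of generating $3$-cells in a coherent presentation of $M$. No algorithm decides, for a subfamily $S'\subseteq S$ closed under right divisor, whether $\Gar_3(S')$ is a coherent presentation of $M$.
\end{prop}

\begin{proof}
The interval monoid of a finite poset $P$ has generators $[x,y]$ for $x\leq y$, and relations $[x,x]=1$ and $[x,y][y,z]=[x,z]$. By~\cite[Section~3]{DW}, it is cancellative, conical and noetherian, and the intervals form a Garside family $S$. Moreover, the left and right divisors of $[x,z]$ are respectively the $[x,y]$ and the $[y,z]$, with $x\le y\le z$. Thus, for $x<z$, the poset $I([x,z])$ is the open interval of $P$ between $x$ and $z$. For $g\notin S$, the poset $I(g)$ is simply connected, by Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:smallest}.

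Let $K$ be a finite connected simplicial complex of dimension two. Let $P$ be its poset of nonempty faces, with a least element $\bot$ and a greatest element $\top$ adjoined. The nerve of $I([\bot,\top])$ is the barycentric subdivision of $K$. The nerves of all other open intervals have dimension at most one, so their numbers $m_3$ are computable. By Theorem~\ref{thm:minimal}, the least number of $3$-cells equals the sum of these computable numbers exactly when $K$ is simply connected.

Likewise, $S'=S\setminus\{[\bot,\top]\}$ is closed under right divisor. By Corollary~\ref{cor:smallest}, $\Gar_3(S')$ is a coherent presentation exactly when $K$ is simply connected. This property of $K$ is undecidable, because triviality of finitely presented groups is undecidable~\cite{Rab}.
\end{proof}

\end{document}
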